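\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Zeros of quasimodular forms:\\ the dimension bound and its failure in depth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a real quasimodular form for $\mathrm{SL}_2(\BZ)$ of weight $k$ and depth at most $p$, where $p=2,3,4$, has fewer zeros in the standard fundamental domain than the dimension of the space of all such forms. The bound is sharp. In depth five it remains true for $k\equiv 2 \bmod 4$. For every large $k$ divisible by $4$ it is false, and the maximal number of zeros equals the dimension.

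This answers a question of van Ittersum and Ringeling in the negative and shows that, for the standard fundamental domain, the first failure occurs in depth five. We also locate the zeros of the Atkin-type polynomials attached to extremal quasimodular forms of depths two, three and four.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Zeros of quasimodular forms}
Let $M_k$ be the real vector space of modular forms of weight $k$ for $\mathrm{SL}_2(\BZ)$ with real Fourier coefficients. The real quasimodular forms of weight $k$ and depth at most $p$ form the space
\[
\QM_k^{\le p}=\bigoplus_{m=0}^{p} M_{k-2m}\,E_2^m,
\qquad \delta_p(k)=\dim \QM_k^{\le p}.
\]
Let $\CF$ be the standard fundamental domain, including the cusp and the left half of its boundary. For $\gamma\in \mathrm{SL}_2(\BZ)$ and $\lambda=\gamma^{-1}(\infty)$, let $N_\lambda(f)$ be the number of zeros of $f$ in $\gamma\CF$, counted with multiplicity and with the usual weights $\frac12$ and $\frac13$ at the elliptic points.

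For a modular form this number is $k/12$. In positive depth it depends on $f$, and by linear algebra one can prescribe $\delta_p(k)-1$ zeros. Two questions ask whether there can be more.
\begin{enumerate}
\item[(i)] (Kaneko--Koike \cite{KK}) Does every non-zero $f\in\QM_k^{\le p}$ vanish at the cusp to order at most $\delta_p(k)-1$?
\item[(ii)] (van Ittersum--Ringeling \cite[Question 1]{vIR}) Let $k,p>0$. Does every $f\in\QM_k^{\le p}$ which is not divisible by $E_4$ satisfy
\[
N_\lambda(f)\le
\begin{cases}
\delta_p(k)-1 & \text{if } \lambda\in(\frac12,\infty],\\
\delta_p(k) & \text{if } \lambda\in[0,\frac12)\,?
\end{cases}
\]
\end{enumerate}
Pellarin \cite{Pel} gave a positive answer to (i) for $p\le 4$. Question (ii) was posed as a generalization of (i), and it has a positive answer for $p=1$ by \cite[Cor.~1.4]{vIR}. We study (ii) for the domain $\CF$ itself, that is, for $\lambda=\infty$.

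\subsection{The dimension bound}
Regard a quasimodular form as a holomorphic function of $q=e^{2\pi i\tau}$ on the unit disk, and consider the compact set
\[
K=\{0\}\cup\big\{ e^{2\pi i\tau} \,:\, \tau\in\BH,\ |\tau|\ge1,\ |\re\tau|\le\tfrac12 \big\}.
\]
Let $Z(f)$ be the number of zeros of $f$ in $K$, counted with multiplicity and without weights. We have
\[ N_\infty(f)\le Z(f). \]

\begin{thm}\label{Thm1}
Let $p\in\{2,3,4\}$. Every non-zero $f\in\QM_k^{\le p}$ satisfies
\[ Z(f)\le \delta_p(k)-1. \]
\end{thm}

No hypothesis on divisibility by $E_4$ is needed, and the bound is attained in every weight. The theorem has the following reformulation.

\begin{cor}\label{Cor1}
Let $p\in\{2,3,4\}$, and let $D$ be an effective divisor of degree $\delta_p(k)$ on $K$ which is invariant under complex conjugation. Then every Hermite interpolation problem along $D$ has a unique solution in $\QM_k^{\le p}\otimes\BC$.
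\end{cor}

Pellarin's theorem in these depths is the case where $D$ is supported at $q=0$.

For an even integer $w$ write
\begin{equation}\label{eq:G}
w=12a+4b+6c,\quad b\in\{0,1,2\},\ c\in\{0,1\},
\qquad G_w=\Delta^aE_4^bE_6^c .
\end{equation}
Then $M_w$ consists of the products of $G_w$ with the real polynomials in $j$ of degree at most $a$. The \emph{extremal form} in $\QM_k^{\le p}$ is the element with leading term $q^{\delta_p(k)-1}$. In depth one its coefficient of $E_2$ is given by Atkin's orthogonal polynomials and their variants \cite{KZ,KK}, whose roots lie in $(0,1728)$. In higher depth the roots remain real but move to other intervals.

\begin{cor}\label{Cor2}
Let $p\in\{2,3,4\}$, assume $M_{k-2p}\neq0$, and let $X\in\QM_k^{\le p}$ be the extremal form.
\begin{enumerate}
\item[(a)] $X$ has no zero in $K\setminus\{0\}$.
\item[(b)] The coefficient of $E_2^p$ in $X$ is $G_{k-2p}$ times a polynomial in $j$ of degree $\dim M_{k-2p}-1$ with simple real roots. The roots lie in $(-\infty,0)$ if $p=2,4$, and in $(1728,\infty)$ if $p=3$.
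\item[(c)] In the expansion of $X/G_k$ in powers of $1/j$, every coefficient from the leading one onwards is positive.
\end{enumerate}
\end{cor}

\subsection{Depth five}
In depth five the answer depends on the weight modulo $4$. For $k\ge10$ we have $\delta_5(k)=k/2$.

\begin{thm}\label{Thm2}
Every non-zero $f\in\QM_k^{\le5}$ satisfies
\[
Z(f)\le
\begin{cases}
\delta_5(k)-1 & \text{if } k\equiv2 \bmod 4,\\
\delta_5(k) & \text{if } k\equiv0 \bmod 4.
\end{cases}
\]
\end{thm}

The additional zero does occur.

\begin{thm}\label{Thm3}
Let $1<y_1<y_2$. For every sufficiently large $k\equiv0 \bmod 4$ there is a non-zero $f\in\QM_k^{\le5}$ with a zero of order $\delta_5(k)$ at some point $iy$ with $y_1\le y\le y_2$. The form $f$ is not divisible by $E_4$, and
\[ N_\infty(f)=\delta_5(k). \]
\end{thm}

Hence the answer to question (ii) is negative. Table~\ref{tab} compares these results with what was known. We do not treat $\lambda\neq\infty$ or $p\ge6$, and the proof of Theorem~\ref{Thm3} does not identify the first weight with a counterexample.

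\begin{table}[h!]
\centering
\begin{tabular}{|c|l|c|l|}
\hline
depth & weight & bound for $N_\infty$ & comments\\
\hline\hline
$0$ & all & $k/12$ & valence formula\\
\hline
$1$ & all & $\delta_1(k)-1$ & if $E_4\nmid f$ \cite{vIR}\\
\hline
$2,3,4$ & all & $\boldsymbol{\delta_p(k)-1}$ & known at the cusp \cite{Pel}\\
\hline
$5$ & $2 \bmod 4$ & $\boldsymbol{\delta_5(k)-1}$ & attained for all $k$\\
\hline
$5$ & $0 \bmod 4$ & $\boldsymbol{\delta_5(k)}$ & \textbf{attained for large} $k$\\
\hline
\end{tabular}
\caption{Zeros of real quasimodular forms in $\CF$. Boldface marks the contents of Theorems~\ref{Thm1}--\ref{Thm3}.}
\label{tab}
\end{table}

\subsection{Earlier work and the proof}
Gun and Oesterl\'e \cite{GO} counted the zeros of the derivatives of Eisenstein series, and van Ittersum and Ringeling \cite{vIR} treated all real forms of depth one. In that case the imaginary part of $f$ on the unit circle is, after normalization, a modular form. Bounding zeros by the sign changes of an imaginary part is known in the theory of elliptic integrals as Petrov's method \cite{Pet,GI}.

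In higher depth the imaginary part is a divided difference of $f$ with respect to $E_2$, taken between the transforms of $E_2$ attached to two cusps. Our observation is that the step can be repeated without loss along the cusps
\[ \infty,\quad 0,\quad -1,\quad 1,\quad -2. \]
As a function of $j$, each divided difference is holomorphic off a single real interval. Its jump there is a fixed weight times the next divided difference. This is the structure of a Nikishin system \cite{Nik,NS}. That extremal forms are remainders of Hermite--Pad\'e approximations was noted by Nakaya \cite{Nak}.

The first four weights have constant sign. The fifth changes sign at $j=1728$ exactly when $4$ divides $k$. To turn this sign change into a counterexample we follow the zeros of the divided differences as $k\to\infty$. Describing such limits by balayage and by a Riemann surface is a standard idea for Nikishin systems \cite{NS,GRS}. Our intervals are unbounded and touch each other, so we prove what is needed directly.

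\subsection{Overview of the paper}
Section~\ref{Sec1} constructs the divided differences and computes their jumps. Section~\ref{Sec2} contains the proofs of Theorems~\ref{Thm1} and~\ref{Thm2} and of the corollaries. In Section~\ref{Sec3} we prove an equidistribution result for orthogonal polynomials. It is applied in Section~\ref{Sec4} to prove Theorem~\ref{Thm3}.

\subsection{Conventions}
Weights are even. As in \cite[Sec.~2]{vIR}, forms have real Fourier coefficients unless stated otherwise. The Eisenstein series $E_2,E_4,E_6$ have constant term $1$, and
\[ \Delta=(E_4^3-E_6^2)/1728,\qquad j=E_4^3/\Delta,\qquad \rho=e^{2\pi i/3}. \]
We write $\nu_\infty,\nu_\rho,\nu_i$ for the orders of vanishing of $f$ at the cusp, at $\rho$ and at $i$. Boundary values on the real line are taken from the upper half plane.

\section{Reflections and divided differences}\label{Sec1}
\subsection{The modular triangle}
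Consider the triangle
\[ T=\big\{\tau\in\BH \,:\, |\tau|\ge1,\ -\tfrac12\le\re\tau\le0\big\}. \]
The function $z=j(\tau)$ maps $T$ homeomorphically onto the closed upper half plane. It is locally biholomorphic except at $\rho$ and $i$, where $j$ and $j-1728$ vanish to order $3$ and $2$ respectively. We name the sides of $T$ and the reflections in them as follows.
\[
\begin{array}{c|c|c|c|c}
\text{side} & \text{equation} & \text{image under } j & \text{reflection} & \text{action on cusps}\\
\hline
L & \re\tau=-\frac12 & (-\infty,0] & \sigma_L(\tau)=-1-\bar\tau & s\mapsto -1-s\\
A & |\tau|=1 & [0,1728] & \sigma_A(\tau)=1/\bar\tau & s\mapsto 1/s\\
I & \re\tau=0 & [1728,\infty) & \sigma_I(\tau)=-\bar\tau & s\mapsto -s
\end{array}
\]
The reflections act in weight $w$ on meromorphic functions on $\BH$ by
\[
(F|\sigma)(\tau)=\overline{F(\sigma\tau)}\quad\text{for }\sigma=\sigma_L,\sigma_I,
\qquad
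(F|\sigma_A)(\tau)=\tau^{-w}\,\overline{F(\sigma_A\tau)}.
\]
The action is conjugate linear, respects products, and fixes real modular forms. In weight $0$ we have $F|\sigma=\overline F$ on the side fixed by $\sigma$.

\subsection{Divided differences}
Let $\kappa=6/(\pi i)$. For the cusps $\infty$ and $s\in\BQ$ define holomorphic functions on $\BH$ by
\[
U_\infty=E_2,\qquad U_s=E_2+\frac{\kappa}{\tau-s}.
\]
If $s\neq s'$, then $U_s-U_{s'}$ has no zero on $\BH$.

\begin{lemma}\label{Lem:U}
In weight $2$ we have $U_s|\sigma=U_{\sigma s}$ for $\sigma\in\{\sigma_L,\sigma_A,\sigma_I\}$.
\end{lemma}
\begin{proof}
For $\sigma_L$ and $\sigma_I$ use $E_2|\sigma=E_2$ and $\bar\kappa=-\kappa$. For $\sigma_A$ use
\[ \overline{E_2(1/\bar\tau)}=E_2(-1/\tau)=\tau^2E_2(\tau)+\kappa\tau. \]
This settles $s=\infty$. For finite $s$ it gives
\[
U_s|\sigma_A=E_2+\frac{\kappa}{\tau}-\frac{\kappa}{\tau(1-s\tau)}
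=E_2+\frac{\kappa s}{s\tau-1}=U_{1/s}. \qedhere
\]
\end{proof}

Let $f=\sum_{n=0}^5f_nE_2^n\in\QM_k^{\le5}$ with $f_n\in M_{k-2n}$. Let $h_n$ be the complete homogeneous symmetric polynomial of degree $n$, with $h_n=0$ for $n<0$. For a set $S$ of $m+1$ cusps define
\[
\Psi_S=\sum_{n}f_n\,h_{n-m}(U_s : s\in S).
\]
This is the divided difference of the polynomial $\sum_n f_nU^n$ at the nodes $U_s$. In particular $\Psi_{\{\infty\}}=f$, and $\Psi_S=f_m$ if $f$ has depth at most $m$. For distinct $s,s'\notin S$ we have
\begin{equation}\label{eq:dd}
\Psi_{S\cup\{s\}}-\Psi_{S\cup\{s'\}}=(U_s-U_{s'})\,\Psi_{S\cup\{s,s'\}},
\end{equation}
also when $S$ is empty. We give $\Psi_S$ the weight $k-2m$. By Lemma~\ref{Lem:U},
\begin{equation}\label{eq:equiv}
\Psi_S|\sigma=\Psi_{\sigma S}.
\end{equation}

\subsection{A chain of cusps}
Set
\[ (s_0,s_1,s_2,s_3,s_4)=(\infty,0,-1,1,-2),\qquad S_m=\{s_0,\dots,s_m\}, \]
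and $S_{-1}=\varnothing$. The next table lists, for each $m$, all reflections $\sigma$ which do not preserve $S_m$. The interval $J_m$ is the image under $j$ of the corresponding sides.
\[
\begin{array}{c|c|c|c}
m & \sigma & \sigma s_m & J_m\\
\hline
0 & \sigma_A & s_1 & [0,1728]\\
1 & \sigma_L & s_2 & (-\infty,0]\\
2 & \sigma_I & s_3 & [1728,\infty)\\
3 & \sigma_L & s_4 & (-\infty,0]\\
4 & \sigma_A,\ \sigma_I & -\frac12,\ 2 & [0,\infty)
\end{array}
\]
Every reflection in row $m$ preserves $S_{m-1}$. The interior $J_m^\circ$ of $J_m$ is disjoint from $J_{m-1}$ and $J_{m+1}$.

Let $d_m=\dim M_{k-2m}$, and let $a_m,b_m,c_m$ be the exponents in \eqref{eq:G} for $w=k-2m$. If $k\ge2m$, then $d_m=a_m+1$. Define
\[
\psi_m=\frac{\Psi_{S_m}}{G_{k-2m}}\quad(0\le m\le4),\qquad \psi_5=\frac{f_5}{G_{k-10}}.
\]
We restrict these to $T$ and view them as functions of $z$. If $f$ has depth exactly $r$, then $\psi_r$ is a non-zero polynomial of degree at most $d_r-1$.

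We call a function $\psi$ \emph{admissible for $J_m$} if it has the following properties:
\begin{itemize}
\item $\psi$ is holomorphic on $\BC\setminus J_m$ and $\psi(\bar z)=\overline{\psi(z)}$,
\item its restriction to the upper half plane extends continuously to $\BR\setminus\{0,1728\}$,
\item $\psi=O(|z-x|^{-2/3})$ near $x=0$ and near $x=1728$.
\end{itemize}

\begin{prop}\label{Prop:jump}
Let $0\le m\le4$.
\begin{enumerate}
\item[(i)] The function $\psi_m$ extends to an admissible function for $J_m$.
\item[(ii)] As $z\to\infty$ we have $\psi_m=O(|z|^{d_m-1})$, and $\psi_0=O(|z|^{d_0-1-\nu_\infty})$.
\item[(iii)] On $J_m\setminus\{0,1728\}$ we have
\begin{equation}\label{eq:jump}
\im\psi_m=w_m\,\psi_{m+1},\qquad
w_m=\frac{U_{s_m}-U_{\sigma s_m}}{2i}\cdot\frac{G_{k-2m-2}}{G_{k-2m}},
\end{equation}
where $\sigma$ is the reflection in the side under consideration. The function $w_m$ is real, continuous and nowhere zero on this set.
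\end{enumerate}
\end{prop}
\begin{proof}
On the side fixed by $\sigma$, equation \eqref{eq:equiv} gives
\[ 2i\im\psi_m=(\Psi_{S_m}-\Psi_{\sigma S_m})/G_{k-2m}. \]
If $\sigma S_m=S_m$, this vanishes. Otherwise $\sigma S_m=S_{m-1}\cup\{\sigma s_m\}$, and \eqref{eq:dd} gives \eqref{eq:jump}. For $m=4$ we use here that $\Psi_S=f_5$ for every set $S$ of six cusps. By Lemma~\ref{Lem:U} we have $w_m|\sigma=w_m$, so $w_m$ is real. Its factors have no zeros or poles on $T\setminus\{\rho,i\}$. This proves (iii).

By Schwarz reflection $\psi_m$ extends to the complement of $J_m\cup\{0,1728\}$. Since $\Psi_{S_m}$ is holomorphic, $\psi_m$ is $O(|z|^{-b_m/3})$ near $0$ and $O(|z-1728|^{-c_m/2})$ near $1728$. If one of these points lies outside $J_m$, the singularity there is removable. This proves (i).

Finally, the $U_s$ and $f_n$ are bounded on $T$ near the cusp, and $G_{k-2m}\sim z^{-a_m}$. This proves (ii).
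\end{proof}

\subsection{The sign of the last weight}
For $m\le3$ the weight $w_m$ has constant sign on $J_m^\circ$. The interval $J_4$ has the point $1728$ in its interior.

\begin{lemma}\label{Lem:sign}
The signs of $w_4$ on $(0,1728)$ and on $(1728,\infty)$ are equal if $k\equiv2\bmod4$, and opposite if $k\equiv0\bmod4$.
\end{lemma}
\begin{proof}
For finite cusps $s,s'$ we have
\[ \frac{U_s-U_{s'}}{2i}=-\frac3\pi\cdot\frac{s-s'}{(\tau-s)(\tau-s')}. \]
Take $\tau=i$ and $s=-2$. The value is $-\frac{12}{5\pi}$ for $s'=2$, which belongs to the side $I$. It is $-\frac{9i}{5\pi}$ for $s'=-\frac12$, which belongs to $A$.

The quotient $G_{k-10}/G_{k-8}$ equals $E_6^{\epsilon}$ times a function which is positive at $i$. Here $\epsilon=1$ if $k\equiv0\bmod 4$, and $\epsilon=-1$ otherwise. On $I\setminus\{i\}$ we have $E_6>0$, so $w_4<0$. Since $E_6^2=\Delta\cdot(z-1728)$, the argument of $E_6$ tends to $\pi/2$ as $\tau\to i$ along $A$. Hence the sign of $w_4$ on $A$ is $-i\cdot i^{\epsilon}=\epsilon$.
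\end{proof}

\section{Counting zeros}\label{Sec2}
\subsection{Sign changes}
\begin{lemma}\label{Lem:Cauchy}
Let $\psi\not\equiv0$ be admissible for $J=J_m$, and assume $\psi=O(|z|^{-n-1})$ at infinity for an integer $n\ge0$. Then
\begin{equation}\label{eq:Cauchy}
\psi(z)=\frac1\pi\int_J\frac{\im\psi(x)}{x-z}\,dx,
\qquad
\int_JQ(x)\im\psi(x)\,dx=0
\end{equation}
for all real polynomials $Q$ of degree less than $n$. Both integrals converge absolutely. The function $\im\psi$ is not identically zero on $J$ and changes sign at least $n$ times.
\end{lemma}
\begin{proof}
The singularities at $0$ and $1728$ are integrable, and both $\psi(x)/(x-z)$ and $Q(x)\psi(x)$ are $O(|x|^{-2})$ at infinity. The identities therefore follow from Cauchy's theorem on the upper and lower half planes. The first one shows $\im\psi\not\equiv0$. If there were fewer than $n$ sign changes, we could choose $Q\neq0$ with $Q\im\psi\ge0$, contradicting the second.
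\end{proof}

\begin{lemma}\label{Lem:step}
Let $0\le m\le4$ and $\psi_m\not\equiv0$. Let $V$ be a real polynomial such that $\psi_m/V$ is admissible for $J_m$. Put $v=\deg V$ if $m>0$, and $v=\deg V+\nu_\infty$ if $m=0$. If $v\ge d_m$, then $\psi_{m+1}\not\equiv0$, and $w_m\psi_{m+1}/V$ changes sign at least $v-d_m$ times on $J_m$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Lem:Cauchy} to $\psi_m/V$ and use Proposition~\ref{Prop:jump}.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm1} and~\ref{Thm2}}
Let $f$ have depth exactly $r\le5$. Since $\delta_p(k)$ is non-decreasing in $p$, we may take $p=\max(r,2)$. If $r=0$, the valence formula gives $Z(f)\le3\cdot k/12$. We are done because $\delta_2(k)=\lfloor k/4\rfloor+1$.

Assume $r\ge1$. By \eqref{eq:jump}, if some $\psi_m$ vanishes identically, so do all later ones. Hence $\psi_m\not\equiv0$ for $m\le r$.

\vspace{5pt}
\noindent\textbf{Step 1: the elliptic points.}
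We have $\Psi_{\{0\}}=f|\sigma_A$ and $\Psi_{\{-1\}}=\Psi_{\{0\}}|\sigma_L$. The reflection $\sigma_A$ fixes $\rho$ and $i$, and $\sigma_L$ fixes $\rho$. By \eqref{eq:dd}, the function $\Psi_{S_m}$ therefore vanishes to order at least $\nu_\rho$ at $\rho$ for $m\le2$, and to order at least $\nu_i$ at $i$ for $m\le1$. Define non-negative integers
\[
e_m=\Big\lceil\frac{\nu_\rho-b_m}{3}\Big\rceil\quad(m=0,1,2),
\qquad
e'_m=\Big\lceil\frac{\nu_i-c_m}{2}\Big\rceil\quad(m=0,1).
\]
Then $\psi_m$ remains admissible after division by $z^{e_m}$ and by $(z-1728)^{e'_m}$. Since $\{b_0,b_1,b_2\}=\{0,1,2\}$ and $\{c_0,c_1\}=\{0,1\}$, we have
\begin{equation}\label{eq:e}
e_0+e_1+e_2=\nu_\rho,\qquad e_0'+e_1'=\nu_i.
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2: the remaining zeros.}
The function $j$ maps the interior of $K$, punctured at $0$, biholomorphically onto $\BC\setminus J_0$. On this domain $\psi_0=f/G_k$. Let $W_0$ be the monic polynomial whose roots are the zeros of $\psi_0$ in $\BC\setminus J_0$. Let $B$ be the monic polynomial whose roots are the zeros of the boundary value of $\psi_0$ on $(0,1728)$. Roots are taken with multiplicity, and both polynomials are real.

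Each root of $B$ accounts for two conjugate zeros on the boundary of $K$. Hence
\begin{equation}\label{eq:Z}
Z(f)=\nu_\infty+\deg W_0+2\deg B+\nu_\rho+\nu_i.
\end{equation}
On $(0,1728)$ we have $|w_0\psi_1|\le|\psi_0|$, so $\psi_1/B$ is holomorphic there.

\vspace{5pt}
\noindent\textbf{Step 3: propagation.}
Let $\ell=\min(r,4)$. For $m\le\ell$ we define polynomials $V_m$ successively by
\begin{align*}
V_0&=z^{e_0}(z-1728)^{e_0'}B\,W_0, & V_1&=z^{e_1}(z-1728)^{e_1'}B\,W_1,\\
V_2&=z^{e_2}W_2, & V_3&=W_3,\qquad V_4=W_4.
\end{align*}
Here $W_{m+1}$ is chosen as follows. Let $v_m$ be the number attached to $V_m$ in Lemma~\ref{Lem:step}. By that lemma, $\psi_{m+1}/V_m$ has at least $\max(v_m-d_m,0)$ distinct zeros in $J_m^\circ$. We take this many of them as the roots of $W_{m+1}$. By Steps 1 and 2, the function $\psi_{m+1}/V_{m+1}$ is admissible for $J_{m+1}$, so the construction continues.

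If $r\ge2$, adding up degrees and using \eqref{eq:e} and \eqref{eq:Z} gives
\begin{equation}\label{eq:total}
Z(f)\le d_0+\dots+d_{\ell-1}+v_\ell.
\end{equation}
If $r=1$, the same inequality holds with $e_2$ added on the right.

\vspace{5pt}
\noindent\textbf{Step 4: the last function.}
Suppose $r\le4$. Then $\psi_r$ is a non-zero polynomial of degree at most $d_r-1$. The admissible rational function $\psi_r/V_r$ has no poles in $\BC$, so $v_r\le d_r-1$. For $r=2,3,4$, inequality \eqref{eq:total} now gives the claim.

For $r=1$ it remains to show $e_2\le d_2$. This is clear if $\nu_\rho=0$. Otherwise the modular form $f_1=\Psi_{S_1}$ vanishes to order at least $\nu_\rho$ at $\rho$, so $k\ge6$ and
\[ 4\nu_\rho\le k-2\le12a_2+4b_2+8. \]
Therefore $e_2\le a_2+1=d_2$. This proves Theorem~\ref{Thm1}.

Suppose $r=5$. The polynomial $V_4$ has no root in $J_4$, and $\deg\psi_5\le d_5-1$. By Lemma~\ref{Lem:sign}, the function $w_4\psi_5/V_4$ changes sign on $J_4$ at most $d_5-1$ times if $k\equiv2\bmod4$, and at most $d_5$ times if $k\equiv0\bmod4$. Lemma~\ref{Lem:step} bounds $v_4-d_4$ by the same numbers. Together with \eqref{eq:total} this proves Theorem~\ref{Thm2}. \qed

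\subsection{Proof of Corollaries~\ref{Cor1} and~\ref{Cor2}}
If $f,f'$ are real forms and $f+if'$ vanishes along $D$, then so does $f-if'$, because $D$ is invariant under conjugation. Hence $f=f'=0$ by Theorem~\ref{Thm1}. Corollary~\ref{Cor1} follows by comparing dimensions.

Part (a) of Corollary~\ref{Cor2} is immediate from Theorem~\ref{Thm1}. For (b), run Step 3 for $f=X$. Here $V_0=1$, and we obtain
\[ v_m=d_m+\dots+d_p-1\qquad(0\le m\le p). \]
By Lemma~\ref{Lem:step} all of $\psi_0,\dots,\psi_p$ are non-zero. The polynomial $\psi_p$ has degree at most $d_p-1$, and it has $d_p-1$ distinct roots in $J_{p-1}^\circ$. This is (b).

The function $\psi_1/W_1$ has no zero in $(0,1728)$, since such a zero would propagate to one more root of $\psi_p$. Thus $w_0\psi_1W_1$ has constant sign. Applying \eqref{eq:Cauchy} to $W_1\psi_0=O(1/z)$ gives
\[
\frac{X}{G_k}=\psi_0(z)=\frac{1}{\pi W_1(z)}\int_0^{1728}\frac{|w_0\psi_1W_1|(x)}{z-x}\,dx,
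\]
where $W_1$ is monic and the sign is fixed by the leading term of $X$. The roots of $W_1$ are positive, and expanding in $1/z$ proves (c). \qed

\section{Orthogonal polynomials with varying weights}\label{Sec3}
\subsection{Statement}
Let $J$ be one of the intervals $J_m$, and let $\bar J$ be its closure in $\p^1=\p^1(\BC)$. Put $\Sigma=\{0,1728,\infty\}$. We call a family of positive functions $h$ on $J\setminus\Sigma$ \emph{tame} if
\[ h(x)^{\pm1}\le C\dist(x,\Sigma)^{-C} \]
with one constant $C$ for the whole family. The distance is the chordal one.

\begin{prop}\label{Prop:equi}
Consider a sequence of triples $(W,R,h)$ with $n=\deg W\to\infty$ and the following properties.
\begin{enumerate}
\item[(i)] $W$ is a real polynomial with all roots in $J$.
\item[(ii)] $R$ is a real polynomial of degree $2n+O(1)$ with all roots in $\BR\setminus J$.
\item[(iii)] The number of roots of $R$ in some fixed compact subset of $\p^1\setminus\bar J$ tends to infinity.
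\item[(iv)] The functions $h$ form a tame family, and
\[ \int_JQ\,W\frac{h}{|R|}\,dx=0\qquad\text{whenever }\deg Q<n, \]
the integrals being absolutely convergent.
\end{enumerate}
Then for every function $u$ which is continuous on $\p^1$ and harmonic off $\bar J$,
\begin{equation}\label{eq:equi}
2\sum_{W(x)=0}u(x)-\sum_{R(y)=0}u(y)=o(n).
\end{equation}
\end{prop}

\subsection{Proof of Proposition~\ref{Prop:equi}}
Choose a real M\"obius transformation which maps $[-1,1]$ onto $\bar J$ and does not map $\infty$ to any of the countably many roots of the polynomials $R$. Substitute it into the integrals and clear denominators. This multiplies $h$ by a bounded power of a linear function, which can vanish on $[-1,1]$ only at the preimage of $\infty$. We may therefore assume that $J=[-1,1]$, that $\Sigma$ is some fixed finite set, and that $W$ is monic.

Write $z=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|\le1$. Let $\cos\phi_1,\dots,\cos\phi_n$ be the roots of $W$, and let $\eta_l\in(-1,1)$ be the $\zeta$-coordinates of the roots of $R$. Put $P(\zeta)=\prod_l(1-\eta_l\zeta)$. After rescaling $R$ we have $|R(z)|=|P(\zeta)|^2$ for $|\zeta|=1$. The rational function
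\[
F(\zeta)=\frac{(2\zeta)^nW(z)}{P(\zeta)}
=\frac{\prod_l(1-e^{i\phi_l}\zeta)(1-e^{-i\phi_l}\zeta)}{\prod_l(1-\eta_l\zeta)}
\]
satisfies $|F|^2=4^nW^2/|R|$ on the unit circle.

We compare $W$ with a Bernstein--Szeg\H{o} polynomial \cite[Sec.~2.6]{Sz}. Fix a monic real polynomial $D$ such that $D^2h$ is uniformly bounded on $J$, and put $n'=n-\deg D$. By (ii) and (iii), for large $n$ we can factor $P=P_1P_2$ so that $\deg P_1<2n'$ and $|P_2|$ is uniformly bounded below on the unit circle. The expression
\[ \zeta^{-n'}P_1(\zeta)+\zeta^{n'}P_1(\zeta^{-1}) \]
is a real polynomial in $z$ of degree $n'$ with leading coefficient $2^{n'}$. Let $Y$ be its product with $2^{-n'}D$. Then $Y$ is monic of degree $n$, and on $J$ we have
\[ 4^nY^2\frac{h}{|R|}\le 4^{1+\deg D}\,\frac{D^2h}{|P_2|^2}=O(1). \]
By (iv), $W$ is orthogonal to $W-Y$. The Cauchy--Schwarz inequality gives
\[
\int_0^\pi|F(e^{i\phi})|^2\,h(\cos\phi)\sin\phi\,d\phi
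=4^n\int_JW^2\frac{h}{|R|}\,dx
\le4^n\int_JY^2\frac{h}{|R|}\,dx=O(1).
\]

Put $\tilde h=h(\cos\phi)\sin\phi$. By tameness, $\log\tilde h$ is bounded in $L^1(0,\pi)$. Since
\[ 2\log^+|F|\le|F|^2\tilde h+|\log\tilde h|, \]
the function $\log^+|F|$ is bounded in $L^1$. The mean of $\log|F|$ over the circle is zero, so $\log|F|$ is bounded in $L^1$ as well. For each fixed $\nu\ge1$ we obtain
\[
2\sum_l\cos\nu\phi_l-\sum_l\eta_l^\nu
=-\frac{2\nu}{\pi}\int_0^\pi\log|F(e^{i\phi})|\cos\nu\phi\,d\phi=O(1).
\]
This is \eqref{eq:equi} for $u=\re\zeta^\nu$, and the case $u=1$ is (ii). These functions restrict to the Chebyshev polynomials on $J$. By the Weierstrass theorem and the maximum principle, their linear combinations approximate any $u$ as in the statement uniformly on $\p^1$. \qed

\section{Counterexamples in depth five}\label{Sec4}
\subsection{Overview}
Throughout this section $k\ge12$ is divisible by $4$, and $\delta=\delta_5(k)$. We add one meromorphic form to $\QM_k^{\le5}$ so that the sign change of $w_4$ disappears. The larger space contains a unique line of forms with a zero of order $\delta$ at a given point. We then show that, as the point moves, this line must pass through $\QM_k^{\le5}$.

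\subsection{An enlarged space}
Since $E_2(i)=3/\pi$, the values $U_s(i)$ for $s\in S_3$ are $\pm3/\pi$ and $\pm3i/\pi$. Define
\[
g=\frac{E_2\,(E_2^4-\beta E_4^2)\,E_4^{(k-4)/4}}{E_6},
\qquad \beta=\frac{(3/\pi)^4}{E_4(i)^2},
\]
and consider the space of dimension $\delta+1$,
\[ \CV=\QM_k^{\le5}\oplus\BR g. \]

We define $\Psi_S$ and $\psi_m$ for $f\in\CV$ by the formulas of Section~\ref{Sec1}. By the choice of $\beta$, the function $\Psi_{\{s\}}$ is holomorphic at $i$ for $s\in S_3$. Hence $\Psi_{S_m}$ is holomorphic on $T$ for $m\le3$. The function $\Psi_{S_4}$ has at most a simple pole at $i$, and $c_4=0$, so $\psi_4=O(|z-1728|^{-1/2})$. Therefore Proposition~\ref{Prop:jump} and Lemma~\ref{Lem:step} hold for all $f\in\CV$, with the same proofs.

From now on we replace
\[
\psi_5\ \text{ by }\ (z-1728)\,\psi_5=\frac{E_6f_5}{G_{k-4}},
\qquad w_4\ \text{ by }\ \frac{w_4}{z-1728}.
\]
This does not affect the relation $\im\psi_4=w_4\psi_5$. By Lemma~\ref{Lem:sign}, every $w_m$ now has constant sign. The function $\psi_5$ is a polynomial of degree at most $d_5$, and
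\begin{equation}\label{eq:criterion}
f\in\QM_k^{\le5}\quad\Longleftrightarrow\quad\psi_5(1728)=0.
\end{equation}

Put $n_m=d_m+\dots+d_5$, so that $n_0=\delta$.

\begin{lemma}\label{Lem:max}
Let $\xi>1728$. Up to a scalar there is a unique non-zero $f_\xi\in\CV$ for which $\psi_0$ vanishes to order at least $\delta$ at $\xi$. The line $\BR f_\xi$ depends continuously on $\xi$. For $1\le m\le5$ the function $\psi_m$ of $f_\xi$ has exactly $n_m$ zeros in $J_{m-1}^\circ$, and they are simple.
\end{lemma}
\begin{proof}
Existence is linear algebra. Suppose $\psi_m\not\equiv0$ has $v\ge n_m$ real zeros outside $J_m$, counted with multiplicity. By Lemma~\ref{Lem:step}, the function $\psi_{m+1}$ is non-zero and has at least $v-d_m$ distinct zeros in $J_m^\circ$. Since $\psi_5$ has at most $n_5$ zeros, equality holds at every step.

In particular the order of $\psi_0$ at $\xi$ is exactly $\delta$, which gives uniqueness. The line $\BR f_\xi$ is the kernel of a matrix of constant rank which depends continuously on $\xi$.
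\end{proof}

Let $\mathsf n_k(\xi)$ be the number of roots in $(0,1728)$ of the polynomial $\psi_5$ of $f_\xi$.

\begin{prop}\label{Prop:limit}
The limit of $\mathsf n_k(\xi)/k$ as $k\to\infty$ through multiples of $4$ exists. It is a strictly monotone function of $\xi\in(1728,\infty)$.
\end{prop}

The proof occupies the next three subsections.

\subsection{The limit measures}
Fix $\xi$ and take $f=f_\xi$. Let $W_0=(z-\xi)^\delta$ and $W_6=1$. For $1\le m\le5$ let $W_m$ be the monic polynomial whose roots are the zeros in Lemma~\ref{Lem:max}. Put
\[ H_m=\psi_m\,\frac{W_{m+1}}{W_m}\qquad(0\le m\le5). \]
Then $H_5$ is a non-zero constant. For $m\le4$ the function $H_m$ is admissible and $O(1/z)$, and its imaginary part $w_m\psi_{m+1}W_{m+1}/W_m$ has constant sign on $J_m$. By \eqref{eq:Cauchy},
\begin{equation}\label{eq:H}
|H_m(x)|=\frac1\pi\int_{J_m}\frac{|\im H_m(y)|}{|y-x|}\,dy
\qquad\text{for }x\in\BR\setminus J_m.
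\end{equation}

Now apply Lemma~\ref{Lem:Cauchy} to $\psi_m/W_m$ and substitute $\psi_{m+1}=H_{m+1}W_{m+1}/W_{m+2}$. For $0\le m\le4$ we find
\begin{equation}\label{eq:orth}
\int_{J_m}Q\,W_{m+1}\,\frac{|w_mH_{m+1}|}{|W_mW_{m+2}|}\,dx=0
\qquad\text{whenever }\deg Q<n_{m+1}.
\end{equation}

\begin{lemma}\label{Lem:tame}
Fix $x_0\in J_m^\circ$. As $k$ varies, the functions $|w_mH_{m+1}/H_{m+1}(x_0)|$ form a tame family on $J_m$.
\end{lemma}
\begin{proof}
The weight $w_m$ depends only on $k$ modulo $12$. By \eqref{eq:jump}, near each point of $\Sigma$ it is comparable to a power of the distance to that point, up to a power of $\log|x|$ at infinity. This settles $m=4$. For $m\le3$, $x\in J_m^\circ$ and $y\in J_{m+1}$ we have
\[
\frac{|y-x_0|}{|y-x|}\le1+\frac{|x-x_0|}{\min(|x|,|x-1728|)},
\]
and the same with $x$ and $x_0$ interchanged. Now use \eqref{eq:H} for $H_{m+1}$.
\end{proof}

Place the mass $12/k$ at each root of $W_m$. Along a subsequence of weights these measures converge weakly on $\p^1$ for all $m$. Let $\mu_m$ be the limits. Then $\mu_m$ has mass $6-m$, the measure $\mu_0$ is concentrated at $\xi$, and $\mu_{m+1}$ is supported on $\bar J_m$.

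For $y\in\p^1$ let $\omega_{m,y}$ be the harmonic measure of $\p^1\setminus\bar J_m$ at $y$. For $y\in\bar J_m$ this is the unit mass at $y$.

\begin{lemma}\label{Lem:bal}
For $0\le m\le4$ we have
\begin{equation}\label{eq:bal}
2\mu_{m+1}=\int\omega_{m,y}\,d(\mu_m+\mu_{m+2})(y).
\end{equation}
\end{lemma}
\begin{proof}
We apply Proposition~\ref{Prop:equi} to \eqref{eq:orth} with $W=W_{m+1}$ and $R=W_mW_{m+2}$. Hypothesis (i) is clear, (ii) follows from $|d_m-d_{m+1}|\le1$, and (iv) follows from Lemma~\ref{Lem:tame}. Hypothesis (iii) holds provided
\begin{equation}\label{eq:mass}
\mu_m(\p^1\setminus\bar J_m)>0.
\end{equation}
In that case \eqref{eq:equi} gives \eqref{eq:bal} in the limit.

Condition \eqref{eq:mass} is clear for $m=0$. If it holds for some $m\le3$, then \eqref{eq:bal} shows $\mu_{m+1}(J_m^\circ)>0$. Since $J_m^\circ$ is disjoint from $\bar J_{m+1}$, the condition holds for $m+1$.
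\end{proof}

\subsection{A Riemann surface}
Take six copies of $\p^1$, numbered $0,\dots,5$. For $0\le m\le4$ cut the sheets $m$ and $m+1$ along $J_m$ and glue them crosswise. The result is a connected branched cover $\CR\to\p^1$ of degree $6$. The sheets which meet at the ramification points are
\begin{gather*}
\{0,1,2\},\ \{3,4,5\}\ \text{ over }0,\qquad
\{0,1\},\ \{2,3\}\ \text{ over }1728,\\
\{1,2,3,4,5\}\ \text{ over }\infty.
\end{gather*}
By the Riemann--Hurwitz formula $\CR$ has genus $0$. Complex conjugation on each sheet defines an antiholomorphic involution of $\CR$ with fixed points. Choose a coordinate $t:\CR\to\p^1$ in which this involution is $t\mapsto\bar t$.

Consider the two copies of $(0,1728)$ along which the sheets $4$ and $5$ are glued. They meet over $0$, and their closures form a simple arc $\Gamma$. Its endpoints lie over $1728$ and have distinct conjugate coordinates $\alpha,\bar\alpha$. On the simply connected domain $\CR\setminus\Gamma$ choose a branch
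\[ \theta=\arg\frac{t-\alpha}{t-\bar\alpha}. \]
This function is bounded, harmonic and invariant under conjugation, and it jumps by $2\pi$ across $\Gamma$.

Let $\theta_m$ be the restriction of $\theta$ to sheet $m$. By invariance under conjugation, its values on the two banks of a cut agree. So $\theta_m$ extends continuously to $\p^1$ for $m\le3$, and to $\p^1\setminus\{1728\}$ for $m=4,5$. At the point of $\Gamma$ over $0$ we use that sheet $5$ lies on one side of $\Gamma$ and the sheets $3,4$ lie on the other. After replacing $\theta$ by $-\theta$ if necessary, we have
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta_{m}-\theta_{m-1}&=0 &&\text{on }\bar J_{m-1},\quad 1\le m\le4,\\
\theta_5-\theta_4&=-2\pi\cdot\mathbf 1_{[0,1728)} &&\text{on }\bar J_4\setminus\{1728\}.
\end{aligned}
\end{equation}

Put
\[ u_m=\theta_0+\dots+\theta_m,\qquad u_{-1}=0. \]
For $m\le4$, the sheets $0,\dots,m$ form a branched cover of $\p^1\setminus\bar J_m$ which does not meet $\Gamma$. The function $u_m$ is the trace of $\theta$ for this cover, so it is harmonic off $\bar J_m$.

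Modulo $2\pi$ and up to sign, $u_5$ is the argument of the norm of $(t-\alpha)/(t-\bar\alpha)$. This norm is a rational function of $z$ without zeros or poles, because $\alpha$ and $\bar\alpha$ lie over the same point. Hence $u_5$ is a constant $c$.

\subsection{Proof of Proposition~\ref{Prop:limit}}
The measure $\mu_4$ is supported on $\bar J_3$, which does not contain $1728$. By \eqref{eq:bal}, the measure $\mu_5$ has no atom at $1728$. So along the chosen subsequence
\[ 12\,\mathsf n_k(\xi)/k\longrightarrow\mu_5\big([0,1728)\big). \]

For $0\le m\le 4$ we have $u_m(y)=\int u_m\,d\omega_{m,y}$. For $m=4$ this holds at all $y\neq1728$, since $u_4$ is bounded and has only one point of discontinuity. Lemma~\ref{Lem:bal} therefore gives
\[ \int u_m\,d(\mu_m-2\mu_{m+1}+\mu_{m+2})=0\qquad(0\le m\le4). \]
We sum over $m$ and use $\mu_6=0$, $u_5=c$ and $u_m-2u_{m-1}+u_{m-2}=\theta_m-\theta_{m-1}$. The result is
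\[
\int\theta_0\,d\mu_0+\sum_{m=1}^{5}\int(\theta_m-\theta_{m-1})\,d\mu_m-c=0.
\]
By \eqref{eq:theta} only the term $m=5$ of the sum survives, and we obtain
\[ 2\pi\,\mu_5\big([0,1728)\big)=6\,\theta_0(\xi)-c. \]
The right-hand side does not depend on the subsequence, so the limit exists.

On sheet $0$ the coordinate $t$ maps $(1728,\infty)$ injectively into $\p^1(\BR)$. The map $t\mapsto(t-\alpha)/(t-\bar\alpha)$ sends $\p^1(\BR)$ bijectively to the unit circle. Hence $\theta_0$ is continuous and injective on $(1728,\infty)$, and so it is strictly monotone. \qed

\subsection{Proof of Theorem~\ref{Thm3}}
Let $\xi_1=j(iy_1)$ and $\xi_2=j(iy_2)$. By Proposition~\ref{Prop:limit} we have $\mathsf n_k(\xi_1)\neq\mathsf n_k(\xi_2)$ for all large $k$ divisible by $4$. Fix such a weight.

By Lemma~\ref{Lem:max}, the polynomial $\psi_5$ of $f_\xi$ has degree exactly $d_5$. Its roots lie in $(0,\infty)$ and move continuously with $\xi$. One of them must therefore equal $1728$ for some $\xi\in[\xi_1,\xi_2]$. By \eqref{eq:criterion}, the form $f=f_\xi$ lies in $\QM_k^{\le5}$.

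Write $\xi=j(iy)$ with $y_1\le y\le y_2$. Then $f$ has a zero of order $\delta$ at $iy$. By Theorem~\ref{Thm2} it has no other zero in $K$, so $N_\infty(f)=\delta$. In particular $f(\rho)\neq0$, and $f$ is not divisible by $E_4$. \qed

\begin{rmk}
The point $iy$ lies in the interior of $\CF$. By Rouch\'e's theorem, every real form close enough to $f$ also has $\delta$ zeros there. Hence there are counterexamples with rational Fourier coefficients.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{GI} L. Gavrilov and I. D. Iliev, \emph{Two-dimensional Fuchsian systems and the Chebyshev property}, J. Differential Equations \textbf{191} (2003), 105--120.

\bibitem{GRS} A. A. Gonchar, E. A. Rakhmanov and V. N. Sorokin, \emph{Hermite--Pad\'e approximants for systems of Markov-type functions}, Sb. Math. \textbf{188} (1997), 671--696.

\bibitem{GO} S. Gun and J. Oesterl\'e, \emph{Critical points of Eisenstein series}, arXiv:2001.10457.

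\bibitem{vIR} J.-W. van Ittersum and B. Ringeling, \emph{Critical points of modular forms}, arXiv:2204.00432.

\bibitem{KK} M. Kaneko and M. Koike, \emph{On extremal quasimodular forms}, Kyushu J. Math. \textbf{60} (2006), 457--470.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials}, in: Computational perspectives on number theory, AMS/IP Stud. Adv. Math. \textbf{7} (1998), 97--126.

\bibitem{Nak} T. Nakaya, \emph{Determination of normalized extremal quasimodular forms of depth 1 with integral Fourier coefficients}, arXiv:2305.18669.

\bibitem{Nik} E. M. Nikishin, \emph{On simultaneous Pad\'e approximants}, Math. USSR-Sb. \textbf{41} (1982), 409--425.

\bibitem{NS} E. M. Nikishin and V. N. Sorokin, \emph{Rational approximations and orthogonality}, Transl. Math. Monogr. \textbf{92}, Amer. Math. Soc., 1991.

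\bibitem{Pel} F. Pellarin, \emph{On extremal quasi-modular forms after Kaneko and Koike}, with an appendix by G. Nebe, arXiv:1910.11668.

\bibitem{Pet} G. S. Petrov, \emph{The Chebyshev property of elliptic integrals}, Funct. Anal. Appl. \textbf{22} (1988), 72--73.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

\end{thebibliography}

\end{document}
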